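# The Complexity of Line Transversals to Disjoint Balls in $\mathbb R^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the worst-case complexity of the set of lines that meet each of $n$ pairwise disjoint balls in $\mathbb R^d$, up to a factor $n^\varepsilon$, for every fixed $d\ge3$. We first construct disjoint balls with $\Omega(n^{\lfloor 3d/2\rfloor-1})$ transversals that are each tangent to $2d-2$ of the balls. In particular, the complexity in $\mathbb R^3$ can be cubic, although there are only $O(n^2)$ connected components. We then prove an upper bound of $O(n^{\lfloor 3d/2\rfloor-1+\varepsilon})$ for arbitrary balls, which improves the bound $O(n^{2d-2})$ for all $d\ge4$. The upper bound also holds for the lines that avoid $n$ balls. We obtain it by showing that a larger complexity forces large *grids* of sign patterns, and that such grids do not exist.

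## 1 Introduction

Line transversals are a classical subject of discrete and computational geometry. Given a family $\mathcal B$ of $n$ convex sets in $\mathbb R^d$, a *transversal* is a line that meets every member of $\mathcal B$. The transversals form a region $T(\mathcal B)$ in the $(2d-2)$-dimensional space of lines, bounded by the hypersurfaces of tangent lines. This paper concerns the number of faces of $T(\mathcal B)$ when the sets are balls.

For arbitrary balls in $\mathbb R^3$ the answer is essentially known. Agarwal, Aronov and Sharir [1] proved an $O(n^{3+\varepsilon})$ upper bound and an $\Omega(n^3)$ lower bound. Koltun and Sharir [9] extended the upper bound to convex sets of constant description complexity.

Disjoint balls have much more structure; see Goaoc's survey [8]. Smorodinsky, Mitchell and Sharir [13] showed that their transversals induce $\Theta(n^{d-1})$ different orders in the worst case. Borcea, Goaoc and Petitjean [3] proved that the directions of the transversals with a given order form a convex cone, and deduced that $T(\mathcal B)$ has $O(n^{d-1})$ connected components. These results leave open whether disjointness also reduces the number of faces. To our knowledge, the published bounds for disjoint balls are $\Omega(n^2)$ and $O(n^{3+\varepsilon})$ in $\mathbb R^3$. For $d\ge4$ they are $\Omega(n^{d-1})$ and $O(n^{2d-2})$, the latter being the size of the whole arrangement of tangency hypersurfaces.

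A related region consists of the *free* lines, which avoid the interiors of all the balls. In $\mathbb R^3$ its worst-case complexity is $O(n^{3+\varepsilon})$, by Rubin [12], and $\Omega(n^3)$, by Glisse and Lazard [7].

**Contribution.** We determine the exponent of the complexity of $T(\mathcal B)$ in every dimension $d\ge3$, and show that disjointness does not lower it.

**Theorem 1.** *Fix $d\ge3$. There are families of $n$ pairwise disjoint balls in general position in $\mathbb R^d$ whose set of line transversals has $\Omega(n^{\lfloor 3d/2\rfloor-1})$ vertices.*

**Theorem 2.** *Fix $d\ge3$ and $\varepsilon>0$. For any $n$ balls in general position in $\mathbb R^d$, disjoint or not, the set of line transversals has complexity $O(n^{\lfloor 3d/2\rfloor-1+\varepsilon})$. The same bound holds for the set of free lines.*

| Dimension $d$ | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|
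| Previous lower bound | 2 | 3 | 4 | 5 | 6 |
| Previous upper bound | 3 | 6 | 8 | 10 | 12 |
| Theorems 1 and 2 | 3 | 5 | 6 | 8 | 9 |

*Table 1. Exponents of $n$ for transversals to disjoint balls, ignoring $\varepsilon$.*

The construction for Theorem 1 combines the product scheme of [1] with the separation of scales of [13]. Large balls, which we call *gates*, constrain only the direction of a transversal. A tiny *core* of balls constrains its position.

For Theorem 2, we turn the balls into halfspaces of $\mathbb R^d$ that move with the direction of the line. The Upper Bound Theorem gives the exponent $\lfloor d/2\rfloor$ for a fixed direction. We show that each of the $d-1$ direction parameters adds at most one to the exponent.

## 2 Preliminaries

Let $\mathcal B$ be a family of $n$ closed balls in $\mathbb R^d$. For a ball $B$ with center $C$ and radius $\rho$, and a line $\ell$, put
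$$F_B(\ell)=\operatorname{dist}(C,\ell)^2-\rho^2 .$$
Thus $\ell$ is a transversal if $F_B(\ell)\le0$ for all $B\in\mathcal B$, and is free if $F_B(\ell)\ge0$ for all $B\in\mathcal B$. The *tangency set* of $\ell$ is $\{B:F_B(\ell)=0\}$.

The family is in *general position* if, at every line, the functions $F_B$ that vanish there have linearly independent differentials. Tangency sets then have at most $2d-2$ elements. For any given centers, almost every choice of radii gives general position, by Sard's theorem.

A *face* of $T(\mathcal B)$ is a connected component of the set of transversals with a given tangency set. It is a *vertex* if that set has $2d-2$ elements. The *complexity* is the number of faces. The definitions for free lines are the same.

**Lemma 3.** *If the transversals of a family in general position have $N$ different tangency sets, then $T(\mathcal B)$ has $O(N)$ faces. The same holds for free lines.*

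*Proof.* The lines tangent to all balls of a tangency set $A$ form a manifold $Z_A$. It is semi-algebraic of constant complexity, so it has $O(1)$ components. A face with tangency set $A$ is open in $Z_A$. Hence it is either a whole component of $Z_A$, or its closure meets a face $\sigma$ with tangency set $A'\supsetneq A$. There are $O(N)$ faces of the first kind.

Near a line $\ell\in\sigma$, the functions $F_B$, $B\in A'$, are part of a coordinate system. In a small coordinate box around $\ell$, the transversals with tangency set $A$ therefore form a connected set. The face containing this set is locally constant in $\ell$, hence constant on $\sigma$. So $\sigma$ meets the closures of at most $2^{2d-2}$ faces. Downward induction on $|A|$ gives the bound. For free lines, reverse the inequalities. ∎

We write $[L]=\{1,\dots,L\}$. A *box of side $L$* is a Cartesian product of $L$-element sets. We use the following known results, in fixed dimensions.

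- **Cutting lemma** [4]. Given a finite multiset of hyperplanes in $\mathbb R^N$ and $R\ge1$, any bounded set can be covered by $O(R^N)$ closed $N$-simplices, such that the interior of each meets at most a $1/R$ fraction of the hyperplanes.
- **Box theorem** [6]. For all $i$, $L$ and $\alpha>0$, if $L'$ is large enough, then every subset of $[L']^i$ of density at least $\alpha$ contains a box of side $L$.
- **Loomis–Whitney inequality** [10]. For a finite set $X\subset\mathbb Z^r$, the product of the sizes of its $r$ projections along the coordinate axes is at least $|X|^{r-1}$.
- **Upper Bound Theorem** [11]. An intersection of $n$ halfspaces in $\mathbb R^f$ has $O(n^{\lfloor f/2\rfloor})$ vertices.
- **Quantifier elimination** [2]. The projection of a semi-algebraic set to an axis is a finite union of intervals and points. Their number is bounded in terms of the number and degrees of the defining polynomials.

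### 2.1 Coordinates and linearization

Put $e=d-1$. A line that is not parallel to the hyperplane $x_d=0$ has the form $\{(p+zv,z):z\in\mathbb R\}$ for unique $p,v\in\mathbb R^e$. The $d$ charts obtained in this way, one for each coordinate hyperplane, cover all lines. If $B$ has center $(c,h)\in\mathbb R^e\times\mathbb R$ and radius $\rho$, then
$$F_B(p,v)=|p+hv-c|^2-\frac{\big((p+hv-c)\cdot v\big)^2}{1+|v|^2}-\rho^2. \tag{1}$$
The part of $(1+|v|^2)F_B$ that is quadratic in $p$ is
$$w=(1+|v|^2)|p|^2-(p\cdot v)^2,$$
which does not depend on $B$. Hence
$$(1+|v|^2)F_B(p,v)=w+a_B(v)\cdot p+b_B(v), \tag{2}$$
where $b_B$ and the coordinates of $a_B$ are polynomials of degree at most four.

For arbitrary $e\ge0$ and $f\ge1$, let $V(e,f)$ be the finite-dimensional vector space of functions
$$s(v,y)=s_0(v)+s_1(v)y_1+\dots+s_f(v)y_f$$
on $\mathbb R^e\times\mathbb R^f$, where the $s_i$ are polynomials of degree at most four. A subset $A$ of a finite set $S\subset V(e,f)$ is a *pattern* if there is a point at which the members of $A$ are negative and the members of $S\setminus A$ are positive. Theorem 2 will follow from the next statement, which is proved in Section 5.

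**Proposition 4.** *For fixed $e,f,k$ and $\varepsilon>0$, a set of $n$ functions in $V(e,f)$ has $O(n^{e+\lfloor f/2\rfloor+\varepsilon})$ patterns of size at most $k$.*

## 3 Some combinatorial lemmas on partite hypergraphs

A *$q$-partite hypergraph* $H$ is a subset of a product of $q$ disjoint *classes*, each of size at most $n$. Its elements are called *edges*. A *fiber in direction $c$* is a maximal nonempty set of edges that agree outside coordinate $c$. Let $\varphi(H)$ be the total number of fibers, over all directions.

We call $H$ *$K$-thick* if it is nonempty and each of its fibers has at least $K$ edges. A projection of a $K$-thick hypergraph to some of its classes is again $K$-thick.

Every nonempty $H$ with $q\ge1$ contains a $K$-thick subhypergraph with $K=|H|/\varphi(H)$. To find one, repeatedly delete a fiber that has fewer than $K$ edges left. Each fiber is deleted at most once, so fewer than $|H|$ edges are lost. We call this *pruning*.

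**Lemma 5.** *Fix $r,k\ge1$ and $\varepsilon>0$, and let $n$ be large. Let $\mathcal A$ be a family of at least $n^{r-1+\varepsilon}$ subsets of an $n$-element set $S$, each of size at most $k$. Then there are disjoint classes $S_1,\dots,S_r\subseteq S$ and an $n^{\varepsilon/(4k)}$-thick hypergraph on them, each edge of which is the intersection of a member of $\mathcal A$ with $S_1\cup\dots\cup S_r$.*

*Proof.* Let $j$ be the most frequent size in $\mathcal A$, and color $S$ randomly with $j$ colors. For some coloring, the members with exactly one element of each color form a $j$-partite hypergraph $H$ with $\Omega(n^{r-1+\varepsilon})$ edges.

Put $\delta=\varepsilon/(2k)$. For $I\subseteq[j]$, let $H_I$ be the projection of $H$ to the classes in $I$. Choose $I$ to maximize $|H_I|\,n^{-\delta|I|}$. Then $|H_I|\ge|H|\,n^{-\delta k}>n^{r-1}$, so $|I|\ge r$.

For each $c\in I$, maximality also gives $|H_I|\ge n^\delta|H_{I\setminus\{c\}}|$, and $|H_{I\setminus\{c\}}|$ is the number of fibers of $H_I$ in direction $c$. Thus $|H_I|/\varphi(H_I)\ge n^\delta/k\ge n^{\delta/2}$. Prune $H_I$ and project it to $r$ of its classes. ∎

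The next lemma uses a standard device of extremal graph theory: a suitably chosen densest subgraph expands.

**Lemma 6.** *Fix $q\ge1$ and $\delta>0$, put $\gamma=\delta/(3q)$, and let $n$ be large. Every $n^\delta$-thick $q$-partite hypergraph $H_0$ contains a nonempty subhypergraph $H$ with the following properties, where $K=|H|/\varphi(H)$ and $\mu(Y)=|Y|/|H|$.*

1. *$H$ is $K$-thick, and $K\ge n^{\delta/2}$.*
2. *Let $Y,U\subseteq H$ and $\beta>0$. If every fiber of $H$ that meets $Y$ has more than a $\beta$ fraction of its edges in $U$, then $\mu(Y)\le(q\,\mu(U)/\beta)^{1+\gamma}$.*

*Proof.* Choose a nonempty $H\subseteq H_0$ that maximizes $|H|/\varphi(H)^{1+\gamma}$. Since $|H_0|/\varphi(H_0)\ge n^\delta/q$ and $\varphi(H_0)\le qn^{q-1}\le n^q$, we have
$$K\ge\frac{|H|}{\varphi(H)^{1+\gamma}}\ge\frac{|H_0|}{\varphi(H_0)^{1+\gamma}}\ge\frac{n^{2\delta/3}}{q}\ge n^{\delta/2}.$$
Deleting a fiber with fewer than $K$ edges would increase $|H|/\varphi(H)$ and decrease $\varphi(H)$, contradicting maximality. This proves item 1.

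In item 2, each fiber that meets $Y$ contains at least $\beta K$ edges of $U$, and each edge lies in $q$ fibers. Hence
$$\varphi(Y)\le\frac{q|U|}{\beta K}=\frac{q\,\mu(U)}{\beta}\,\varphi(H).$$
Maximality gives $\mu(Y)\le(\varphi(Y)/\varphi(H))^{1+\gamma}$, and the claim follows. ∎

## 4 Gates

In this section we prove Theorem 1. It suffices to construct, for every $n\ge3$, a family of $O(n)$ balls with at least $n^{e+\lceil e/2\rceil}$ vertices, where $e=d-1$. Indeed, $e+\lceil e/2\rceil=\lfloor3d/2\rfloor-1$. The proof also allows extra balls to be added, so that every large family size occurs.

**Definition 7.** A *corner* of a finite family of smooth functions on $\mathbb R^a$ is a point at which exactly $a$ of the functions vanish, their gradients are linearly independent, and all the other functions are negative.

The corners of the functions (1) are vertices of $T(\mathcal B)$. Corners are *stable*: if the functions depend smoothly on parameters, then finitely many distinct corners persist as distinct corners under any sufficiently small change of the parameters. This is the implicit function theorem.

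### 4.1 The core

The following lower bound for intersections of balls is well known. We include a proof because we need the vertices to be corners.

**Lemma 8.** *For $e\ge2$ there are $O(n)$ balls in $\mathbb R^e$ whose defining functions $|y-c_i|^2-\rho_i^2$ have at least $n^{\lceil e/2\rceil}$ corners.*

*Proof.* We may use halfspaces as well as balls. Indeed, adding a small positive multiple of $|y|^2$ to a nonconstant affine function gives a positive multiple of the defining function of a ball, and corners are stable.

If $e$ is even, take the facet inequalities of a product of $e/2$ convex $n$-gons.

If $e$ is odd, write $y=(y',y_3,y'')\in\mathbb R^2\times\mathbb R\times\mathbb R^{e-3}$. Let $Q$ be a regular $n$-gon centered at the origin, with inradius less than $1$ and circumradius greater than $1$. Let $P$ be a product of $(e-3)/2$ convex $n$-gons; for $e=3$ it is a point. For small $\tau>0$, take the facet inequalities of $y'\in Q$ and $y''\in\tau P$, and the balls
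$$G_l(y)=|y|^2-1-2ly_3-\tau l^2\le0,\qquad l=0,\dots,n.$$

Fix $j\in\{0,\dots,n-1\}$ and a vertex $y''$ of $\tau P$. Impose $y_3=-\tau(2j+1)/2$ and $|y|^2=1-\tau j(j+1)$. Then
$$G_l(y)=-\tau(l-j)(l-j-1),$$
which is zero for $l=j,j+1$ and negative otherwise. These conditions confine $y'$ to a circle about the origin whose radius tends to $1$ as $\tau\to0$. For small $\tau$, this circle crosses each side of $Q$ transversally, at an interior point of the side.

At such a crossing, exactly $2+1+(e-3)=e$ functions vanish. The gradients of the facets of $\tau P$ span the $y''$-directions, and $\nabla(G_j-G_{j+1})$ spans the $y_3$-direction. By transversality, $\nabla G_j$ and the normal of the side of $Q$ supply the remaining two directions. We obtain at least $n\cdot n\cdot n^{(e-3)/2}=n^{\lceil e/2\rceil}$ corners. ∎

Any number of further balls that contain all these corners in their interiors may be added to the family.

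We now give each ball of Lemma 8 a height $h_i$, and take the ball in $\mathbb R^d$ with center $(c_i,h_i)$ and radius $\rho_i$. We choose the heights far enough apart that these balls are pairwise disjoint. They form the *core*.

**Lemma 9.** *There is an $\eta>0$ such that, for every $v$ with $|v|<\eta$, the functions $p\mapsto F_B(p,v)$ of the core have at least $n^{\lceil e/2\rceil}$ corners.*

*Proof.* At $v=0$, the functions (1) are those of Lemma 8. Apply stability with parameter $v$. ∎

### 4.2 Placing the gates

Choose distinct numbers $t_1,\dots,t_n$ with $|t_j|<\eta/e$. Let $u_1,\dots,u_e$ be the standard basis of $\mathbb R^e$, and let $0<\xi<1$. For $i\in[e]$ and $j\in[n]$, the *gate* $G_{ij}$ of *scale* $\lambda_{ij}>0$ is the ball with
$$\text{center }\ \lambda_{ij}(u_i,-t_j),\qquad\text{radius }\ \lambda_{ij}\sqrt{1+t_j^2-\xi^2}.$$
For a line through the origin with direction $(v,1)$, we have
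$$F_{G_{ij}}(0,v)=\lambda_{ij}^2\left(\xi^2-\frac{(v_i-t_j)^2}{1+|v|^2}\right). \tag{3}$$
Thus such a line misses the gate exactly when $v$ lies in a thin band around the hyperplane $v_i=t_j$. The band does not depend on the scale.

**Lemma 10.** *The number $\xi$ and the scales can be chosen so that the gates are pairwise disjoint, avoid the origin, and give functions (3) with at least $n^e$ corners in $\{|v|<\eta\}$.*

*Proof.* For $(j_1,\dots,j_e)\in[n]^e$, consider the system
$$E_i(v):=v_i-t_{j_i}-\xi\sqrt{1+|v|^2}=0,\qquad i\in[e].$$
At $\xi=0$ it has the solution $(t_{j_1},\dots,t_{j_e})$, and its Jacobian is the identity. For small $\xi>0$ it therefore has a nearby solution with nonsingular Jacobian and $|v|<\eta$.

Near this solution, the function (3) of $G_{ij_i}$ equals $E_i$ times a nonvanishing smooth factor. The functions of all other gates are negative there when $\xi$ is small, because the $t_j$ are distinct. Fix $\xi$ small enough for all $n^e$ systems. We obtain $n^e$ distinct corners, whatever the scales are.

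The radius of a gate is smaller than the norm of its center. Hence the norms of the points of $G_{ij}$ form an interval $\lambda_{ij}J_j$, where $J_j\subset(0,\infty)$ is compact and independent of the scale. Choose the scales one after another, growing fast enough that these $en$ intervals are disjoint. Then the gates are disjoint. ∎

*Proof of Theorem 1.* Take the gates together with the core, scaled about the origin by a small factor $\lambda>0$. Since the gates avoid a neighborhood of the origin, all the balls are pairwise disjoint.

For a core ball $B$ we have $F_{\lambda B}(\lambda p,v)=\lambda^2F_B(p,v)$. Consequently, each corner $(p,v)$ of the system
$$F_B(p,v)\quad(B\text{ in the core}),\qquad F_{G_{ij}}(\lambda p,v)\quad(i\in[e],\ j\in[n]) \tag{4}$$
gives a corner $(\lambda p,v)$ for our family of balls.

System (4) depends smoothly on $\lambda$, including at $\lambda=0$, where the gate functions depend on $v$ alone. Take a corner $v$ from Lemma 10 and, for this $v$, a corner $p$ from Lemma 9. For $\lambda=0$, exactly $2e$ functions of (4) vanish at $(p,v)$, and the others are negative. The Jacobian of the vanishing functions is block triangular with nonsingular diagonal blocks. So (4) has at least $n^{e+\lceil e/2\rceil}$ corners at $\lambda=0$, and hence for small $\lambda>0$.

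Finally, perturb the radii slightly to reach general position. This preserves disjointness and all these corners. ∎

## 5 Bounding the number of patterns by excluding grids

**Definition 11.** An *$r$-grid of side $L$* in $V(e,f)$ consists of functions $g_{a,l}\in V(e,f)$, for $a\in[r]$ and $l\in[L]$, and points $x_\omega$, for $\omega\in[L]^r$, such that
$$g_{a,l}(x_\omega)<0\ \text{ if }\omega_a=l,\qquad g_{a,l}(x_\omega)>0\ \text{ otherwise.}$$

We first bound the dimension $r$ of large grids. We then extract a large grid from any set of functions with many patterns. The functions of the grid need not belong to that set.

### 5.1 Properties of grids

**Lemma 12.** *If $V(e,f)$ contains $r$-grids of every side, then $r\le e+\lfloor f/2\rfloor$.*

*Proof.* We use induction on $e$.

For $e=0$ we use the sampling argument of Clarkson and Shor [5]. Take a grid of side $L$ with $rL\ge f$. Its functions are affine, and we may perturb them so that their zero sets form a simple arrangement. The points $x_\omega$ lie in $L^r$ different cells. Each of these cells has a vertex, at which at most $r$ functions are negative, and each vertex borders $2^f$ cells.

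Keep each function independently with probability $1/2$. With probability at least $2^{-f-r}$, such a vertex is a vertex of the polyhedron on which all kept functions are nonnegative. The Upper Bound Theorem gives $L^r=O(L^{\lfloor f/2\rfloor})$, so $r\le\lfloor f/2\rfloor$.

Now let $e\ge1$. We may assume $r\ge2$. Given $L$, we construct an $(r-1)$-grid of side $L$ in $V(e-1,f)$, which completes the induction.

Consider any $(r-1)L$ functions of $V(e,f)$, and prescribe a sign for each. By quantifier elimination, the set of values of $v_1$ at which these signs are realized has at most $b$ boundary points, where $b$ depends only on $e,f,r,L$. Put
$$m=bL^{r-1}+1,\qquad P=(2rm)^r.$$

Take an $r$-grid whose side $L'$ is a large multiple of $P$. Perturb its points so that their $v_1$-coordinates are distinct. Sort the points by this coordinate and split $[L']^r$ accordingly into $P$ *blocks* of equal size. The blocks span disjoint closed intervals of the $v_1$-axis.

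By the Loomis–Whitney inequality, each block meets at least $(L')^{r-1}P^{-(r-1)/r}$ of the axis-parallel rows of $[L']^r$ in some direction. One direction, say the last, serves for at least $P/r$ blocks. On average, a row in this direction meets at least $P^{1/r}/r=2m$ blocks. Hence at least an $m/P$ fraction of these rows meet $m$ or more blocks. Some fixed $m$ blocks are therefore all met by each row in a family of density at least $2^{-P}m/P$. By the box theorem, this family contains a box $\Omega\subseteq[L']^{r-1}$ of side $L$.

Keep the $(r-1)L$ functions that index the sides of $\Omega$. For $\omega\in\Omega$, let $I_\omega$ be the set of values of $v_1$ at which the signs prescribed by $\omega$ are realized. The set $I_\omega$ meets each of our $m$ intervals. The sets $I_\omega$ have fewer than $m$ boundary points in total, so one of the intervals contains none of these points. That interval lies in every $I_\omega$. Substituting one of its points for $v_1$ gives the required grid in $V(e-1,f)$. ∎

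### 5.2 Extracting a grid, proving Theorem 2

Fix $V=V(e,f)$ and let $N=\dim V$. We replace the classes of a thick hypergraph, one at a time, by the axes of a grid.

**Definition 13.** A *partial grid* with $q$ classes, $i$ axes and side $L$ consists of:

- a $q$-partite hypergraph $H$ whose classes are subsets of $V$ of size at most $n$;
- functions $g_{a,l}\in V$, for $a\in[i]$ and $l\in[L]$;
- a point $x(A,\omega)$ for each $A\in H$ and $\omega\in[L]^i$.

At each point $x(A,\omega)$ we require the following.

- **(P1)** A member of one of the $q$ classes is negative if it belongs to $A$, and positive otherwise.
- **(P2)** The function $g_{a,l}$ is negative if and only if $\omega_a=l$.

The partial grid is *$K$-thick* if $H$ is. For $q=0$, this means that $H$ consists of the empty tuple.

**Lemma 14.** *For all $q\ge1$, $i\ge0$, $L\ge1$ and $\delta>0$, there is an $L'$ such that the following holds for large $n$. If there is an $n^\delta$-thick partial grid with $q$ classes, $i$ axes and side $L'$, then there is an $n^{\delta/4}$-thick partial grid with $q-1$ classes, $i+1$ axes and side $L$.*

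*Proof.* Replace the hypergraph by the subhypergraph $H$ of Lemma 6, with its $\gamma$, $K$ and $\mu$. Choose an integer $J$ with $(1+\gamma)^J>N$, and put $\theta=1/(4qJ)$. Define
$$\alpha_0=\frac1{N+1},\qquad b_j=\Big\lceil\frac{4L}{\alpha_j}\Big\rceil,\qquad\alpha_{j+1}=\frac{\alpha_j}{2b_j^2},\qquad\beta=\frac{\theta}{2b_J^2}.$$
By the box theorem, choose $L'$ so that every subset of $\Omega=[L']^i$ of density at least $2^{-b_J}\alpha_J/4$ contains a box of side $L$. A further constant $R$ is chosen in Step 2. None of $J,\theta,\alpha_j,b_j,\beta,L',R$ depends on $n$.

**Step 1: Candidate functions.** Each pair $(A,\omega)\in H\times\Omega$ defines a hyperplane $\{g\in V:g(x(A,\omega))=0\}$ in $V$. Apply the cutting lemma to these hyperplanes, with parameter $R$, to cover the members of the classes by simplices. Discard the simplices that contain no member. Let $\mathcal G\subset V$ be the set of vertices of the remaining simplices, so that $|\mathcal G|=O(R^N)$.

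Let $g\in\mathcal G$ be a vertex of a simplex that contains the member $s$. If $g(x(A,\omega))<0$, then either $s\in A$ or, by (P1), the hyperplane of $(A,\omega)$ meets the interior of the simplex. The edges that contain $s$ lie in distinct fibers in the direction of the class of $s$. They therefore form at most a $1/K$ fraction of $H$. For large $n$, it follows that $g$ is negative for at most a $2/R$ fraction of the pairs $(A,\omega)$.

For $0\le j\le J$, put
$$U_j(g)=\{A\in H:\ g(x(A,\omega))<0\text{ for at least }\alpha_j|\Omega|\text{ indices }\omega\}.$$
We have just shown that
$$\mu(U_J(g))\le\frac2{\alpha_JR}. \tag{5}$$

The sets $U_0(g)$, $g\in\mathcal G$, cover $H$. To see this, take $A\in H$, a member $s\in A$, and a simplex containing $s$. Since $s$ is negative at every $x(A,\omega)$, some vertex of the simplex is negative there too. One of the $N+1$ vertices serves for at least an $\alpha_0$ fraction of the indices.

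**Step 2: Separating an edge from most of a fiber.** Put $Y_J=H$. For $j=J-1,\dots,0$, call an edge $A\in Y_{j+1}$ *$j$-good* if there are a function $g_A\in\mathcal G$ and a fiber of $H$ through $A$ such that

- $A\in U_j(g_A)$, and
- at most a $\beta$ fraction of that fiber lies in $Y_{j+1}\cap U_{j+1}(g_A)$.

Let $Y_j$ be the set of edges of $Y_{j+1}$ that are not $j$-good.

Put $z_j=\max_{g\in\mathcal G}\mu(Y_j\cap U_j(g))$. By definition, every fiber that meets $Y_j\cap U_j(g)$ has more than a $\beta$ fraction of its edges in $Y_{j+1}\cap U_{j+1}(g)$. Lemma 6 gives
$$z_j\le(qz_{j+1}/\beta)^{1+\gamma}.$$
Starting from (5), we obtain $z_0\le CR^{-(1+\gamma)^J}$, where $C$ depends on neither $R$ nor $n$. Since the sets $U_0(g)$ cover $H$,
$$\mu(Y_0)\le|\mathcal G|\,z_0=O\big(R^{N-(1+\gamma)^J}\big).$$
Choose $R$ so that this is at most $1/2$.

At least half of the edges are then $j$-good for some $j$. By the pigeonhole principle, there are a level $j$, a direction $c$, and a set $G\subseteq Y_{j+1}$ with $\mu(G)\ge2\theta$, all of whose edges are $j$-good with their fiber in direction $c$.

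Call a fiber in direction $c$ *rich* if at least a $\theta$ fraction of it lies in $G$. The other fibers in this direction contain at most $\theta|H|$ edges of $G$. So the rich fibers contain at least $\theta|H|$ edges.

**Step 3: A new axis in each rich fiber.** Fix a rich fiber and write $b=b_j$. Choose $A_1,\dots,A_b$ independently and uniformly among its edges in $G$. For $l\ne l'$, the probability that $A_{l'}\in U_{j+1}(g_{A_l})$ is at most $\beta/\theta$. Since $b^2\beta/\theta\le1/2$, there is a choice for which none of these events occurs.

Delete from $\Omega$ every index $\omega$ such that $g_{A_l}(x(A_{l'},\omega))<0$ for some $l\ne l'$. At most $b^2\alpha_{j+1}|\Omega|=\alpha_j|\Omega|/2$ indices are deleted. Let $\Omega_l$ be the set of remaining indices with $g_{A_l}(x(A_l,\omega))<0$. Then $|\Omega_l|\ge\alpha_j|\Omega|/2$.

We have $\sum_l|\Omega_l|\ge b\alpha_j|\Omega|/2$ and $L\le b\alpha_j/4$. Hence at least $\alpha_j|\Omega|/4$ indices lie in $L$ or more of the sets $\Omega_l$. Some $L$ of these sets therefore have an intersection of density at least $2^{-b}\alpha_j/4$. Renumber so that they are $\Omega_1,\dots,\Omega_L$. By the choice of $L'$, their intersection contains a box $\Omega'$ of side $L$. For $\omega\in\Omega'$ and $l,l'\in[L]$, we have
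$$g_{A_l}(x(A_{l'},\omega))<0\quad\Longleftrightarrow\quad l=l'. \tag{6}$$
We call $(\Omega',g_{A_1},\dots,g_{A_L})$ the *type* of the fiber.

**Step 4: A common axis.** The number of possible types is bounded independently of $n$. So the rich fibers of some single type have a union $H'$ with $|H'|\ge\kappa|H|$, for a constant $\kappa>0$. For large $n$,
$$|H'|/\varphi(H')\ge\kappa K\ge n^{\delta/4}.$$
Prune $H'$ and project away the class $c$. This gives an $n^{\delta/4}$-thick hypergraph $H^*$ with $q-1$ classes.

Restrict the $i$ old axes to the sides of the common box $\Omega'$, and take the $L$ functions of the common type as the new axis. Each edge $A^*\in H^*$ determines a rich fiber of this type, with its edges $A_1,\dots,A_L$ from Step 3. Define
$$x(A^*,(\omega,l))=x(A_l,\omega),\qquad\omega\in\Omega',\ l\in[L].$$
Condition (P1) holds because $A_l$ agrees with $A^*$ on the remaining classes. Condition (P2) is inherited for the old axes, and is (6) for the new one. ∎

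*Proof of Proposition 4.* Put $r=e+\lfloor f/2\rfloor+1$. By Lemma 12, there is an $L$ such that $V(e,f)$ has no $r$-grid of side $L$.

Let $\delta_i=4^{-i}\varepsilon/(4k)$ and $L_r=L$. For $i=r-1,\dots,0$, let $L_i$ be the number $L'$ that Lemma 14 gives for $r-i$ classes, $i$ axes, target side $L_{i+1}$ and exponent $\delta_i$.

Suppose that $n$ is large and that some $n$ functions have at least $n^{r-1+\varepsilon}$ patterns of size at most $k$. Apply Lemma 5 to these patterns, and assign to each edge a point that realizes a corresponding pattern. The result is an $n^{\delta_0}$-thick partial grid with $r$ classes and no axes. Its side is immaterial, and we take it to be $L_0$.

Applying Lemma 14 $r$ times yields a partial grid with no classes, $r$ axes and side $L$. Add a small positive constant to each of its functions, so that the negative values stay negative and the others become positive. We obtain an $r$-grid of side $L$, a contradiction. ∎

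*Proof of Theorem 2.* By Lemma 3, it suffices to count tangency sets, and we may do so in each of the $d$ charts separately. Regard $w$ in (2) as an independent variable. Each ball then gives a function
$$s_B(v,p,w)=w+a_B(v)\cdot p+b_B(v)$$
in $V(d-1,d)$.

A transversal with tangency set $A$ gives a point at which $s_B=0$ for $B\in A$ and $s_B<0$ otherwise. Increasing $w$ slightly shows that $A$ is a pattern of the functions $-s_B$. For a free line, decreasing $w$ slightly shows that its tangency set is a pattern of the functions $s_B$.

In both cases $|A|\le2d-2$. Proposition 4 bounds the number of such sets by $O(n^{d-1+\lfloor d/2\rfloor+\varepsilon})$, as claimed. ∎

## 6 An example and concluding remarks

**Example: three dimensions.** For $d=3$, the core consists of $n$ disjoint balls at different heights. Their vertical projections intersect in a slightly curved $n$-gon. Two families of $n$ gates cut a small patch of near-vertical directions along two crossing families of thin bands. At each of the $n^2$ crossings there is a direction on the boundary of two bands. Near this direction there are $n$ transversals, one for each corner of the $n$-gon, that are tangent to the two gates and to two core balls. Thus $3n$ disjoint balls give at least $n^3$ vertices.

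Theorems 1 and 2 show that the worst-case complexity of the line transversals to $n$ balls in $\mathbb R^d$, $d\ge3$, is $n^{\lfloor3d/2\rfloor-1+o(1)}$, with or without disjointness. We do not know whether the $o(1)$ term can be removed. Our construction uses widely different radii and spreads its vertices over many components. It does not determine the complexity of a single component, or the complexity for balls that are both disjoint and congruent. For free lines with $d\ge4$, we do not claim that Theorem 2 is tight.
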